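\documentclass[10pt]{article}
\usepackage{amsmath, amsfonts, amsthm, amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand \R    {\mathbb R}
\newcommand \be   {\begin{equation}}
\newcommand \ee   {\end{equation}}
\newcommand \del  {\partial}
\newcommand \Bcal {{\mathcal B}}
\newcommand \Inj  {\mathbf{Inj}}
\newcommand \vol  {\mathbf{Vol}}
\newcommand \Riem {\mathbf{Rm}}
\newcommand \id   {\mathrm{id}}

\begin{document}

\title{The Injectivity Radius of a Lorentzian Observer:\\
A Correction and a Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Chen and LeFloch stated a lower bound for the injectivity radius of an observer in a Lorentzian
manifold, in terms of curvature and volume. We show that this bound is false as stated. It fails for
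flat quotients of Minkowski space in every dimension, and for globally hyperbolic spacetimes in
dimension four and higher. Under the same assumptions, we prove that it becomes true after division by a
power of one further quantity, the largest Lorentz factor between two parallel transports of the
observer to the same point. The proof is short and self-contained. It rests on the Jacobi equation and on
arithmetic means in the tangent space, and uses no convex function and no auxiliary Riemannian metric
on the manifold. It works in every signature, including the Riemannian one.
\end{abstract}


\section{Introduction}

\subsection*{Aims of this paper}

On a Riemannian manifold with bounded curvature, the injectivity radius at a point can be small only if
the balls around that point have small volume. The main theorem of Chen and LeFloch
\cite[Theorem~1.1]{CL} asserts the same for a time-oriented Lorentzian $(n+1)$-manifold $(M,g)$.
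We begin by recalling its statement.

An {\sl observer} $(p,T)$ is a point $p \in M$ together with a future-oriented time-like unit vector
$T \in T_pM$. It determines the Euclidean inner product $g_T := g + 2\, g(T,\cdot) \otimes g(T,\cdot)$ on
$T_pM$, the open balls $B_T(0,r)$ of this inner product, and their images
$\Bcal_T(p,r) := \exp_p(B_T(0,r))$. The injectivity radius $\Inj_g(M,p,T)$ is the supremum of the radii $r$
for which $\exp_p : B_T(0,r) \to \Bcal_T(p,r)$ is a diffeomorphism. Let $T_x$ be the vector at
$\exp_p(x)$ obtained by parallel transport of $T$ along $t \mapsto \exp_p(tx)$. The assumption in \cite{CL}
is that
\be
\label{hyp}
\exp_p \text{ is defined on } B_T(0,r_0)
\quad \text{and} \quad
|\Riem_g|_{T_x} \leq r_0^{-2} \ \text{ for all } x \in B_T(0,r_0),
\ee
where the norm is computed with $g_{T_x}$. The asserted conclusion is that, for a constant $c(n)>0$,
\be
\label{claim}
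\frac{\Inj_g(M,p,T)}{r_0} \geq c(n) \, \frac{\vol_g\big(\Bcal_T(p,c(n) r_0)\big)}{r_0^{n+1}}.
\ee

Our aim is to give a simple proof of as much of this statement as is true.
{\sl Assumption \eqref{hyp} does not imply \eqref{claim}, even for flat and complete manifolds,}
so the statement cannot be proved as it stands. The reason is that the Lorentz group is not compact.
Two short geodesics from $p$ may end at the same point and carry $T$ to two vectors that differ by a very
large boost, and neither the curvature nor the volume detects this. We keep assumption \eqref{hyp}
unchanged and prove \eqref{claim} with one additional factor, which accounts for these boosts.

\subsection*{Earlier work}

The Riemannian estimate is due to Cheeger, Gromov, and Taylor \cite{CGT}, and we follow their overall plan.
The iterates of a short loop lift to many distinct points of $T_pM$. The exponential map therefore has many
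sheets, and its image has small volume. The main difficulty is to show that the lifts are distinct.
The shortest account we know is that of Minerbe \cite[Section~2.2]{Minerbe}, which is written in terms of
Gromov's fundamental pseudo-group \cite{Gromov}. It takes the center of the smallest ball containing a
periodic orbit, and it quotes the uniqueness of geodesics and the strict convexity of balls for the
pulled-back metric.

To obtain such convexity in Lorentzian signature, Chen and LeFloch \cite[Sections~4, 5, 7]{CL} first bound
the injectivity radius of the pulled-back metric at nearby points. They then construct a time function,
apply a Hessian comparison theorem, bound the curvature of an auxiliary Riemannian metric, and apply
\cite{CGT} to that metric. The same statement and strategy appear in the survey \cite{LeFloch}.
We are not aware of an earlier counterexample or correction.

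The proof below needs none of these constructions. We observe that the maps which exchange the sheets of
$\exp_p$ are almost affine in normal coordinates. Passing from a point to the arithmetic mean of its
periodic orbit then shrinks the orbit by a definite factor, and this yields a fixed point.

Several ingredients are borrowed. The estimates in Lemma~\ref{gauge} are the classical ones for a radially
parallel frame; compare \cite{Uhlenbeck} and Step~1 in \cite[Section~7]{CL}. Averaging over a finite orbit
goes back to Cartan and, for almost isometric actions, to Grove and Karcher \cite{GK}. The penalized
minimization in Lemma~\ref{fixed} is in the spirit of Caristi \cite{Caristi}. The pigeonhole principle is
applied to holonomies as in Gromov's work on almost flat manifolds \cite{BK}. Our second counterexample
starts from the null-brane of Figueroa-O'Farrill and Sim\'on \cite{FS,Simon}.

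\subsection*{Outline of this paper}

Section~\ref{prelim} contains the only estimate in which the curvature is used.
In Section~\ref{examples} we prove the following proposition. Taking $r_0=1$ and letting
$\lambda \to \infty$, we see that it contradicts \eqref{claim} for every choice of $c(n)>0$.

\begin{proposition}[Counterexamples]
\label{counter}
For every $n \geq 1$ and $\lambda \geq 1$ there exist a flat, geodesically complete, time-oriented
Lorentzian $(n+1)$-manifold $(M,g)$ and an observer $(p,T)$ such that
\be
\label{bad}
\Inj_g(M,p,T) \leq \frac{2}{\lambda},
\qquad
\vol_g\big(\Bcal_T(p,r)\big) \geq v(n) \, r^{n+1} \quad (0<r \leq 1),
\ee
where $v(n)>0$ depends only on $n$. When $n \geq 3$, there is also an orientable, globally hyperbolic
manifold satisfying \eqref{bad}, in which $\exp_p$ is defined on $B_T(0,1)$ and the curvature vanishes on
$\Bcal_T(p,1)$.
\end{proposition}

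The quantity missing from \eqref{claim} is the {\sl Lorentz factor of the observer,}
\be
\label{Lambda}
\Lambda := \max \Big\{ -g(T_x,T_y) \ : \ |x|_T, \, |y|_T \leq \frac{r_0}{225}, \ \ \exp_p(x) = \exp_p(y) \Big\}.
\ee
It is at least $1$, and it is finite by compactness. Sections~\ref{deck} and~\ref{main}, which do not
depend on Section~\ref{examples}, are devoted to our main result.

\begin{theorem}[Injectivity radius of an observer]
\label{theo}
Let $(M,g)$ be a time-oriented Lorentzian $(n+1)$-manifold and let $(p,T)$ be an observer satisfying
\eqref{hyp}. Then, for a constant $c(n)>0$ depending only on $n$,
\be
\label{true}
\frac{\Inj_g(M,p,T)}{r_0} \geq \frac{c(n)}{\Lambda^{n+4}} \,
\frac{\vol_g\big(\Bcal_T(p,r_0/225)\big)}{r_0^{n+1}}.
\ee
\end{theorem}

Thus \eqref{claim} holds on every class of observers for which $\Lambda$ is bounded, with a constant
depending on $n$ and on that bound. We do not claim that the exponent $n+4$ is optimal, but our first
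example shows that it cannot be replaced by a number smaller than $1$.

In Section~\ref{final} we recover \eqref{claim} in its original form when $T$ extends to a vector field
with controlled covariant derivative. We also treat metrics of arbitrary signature.


\section{Preliminaries on Lorentzian geometry}
\label{prelim}

\subsection*{Reference norms}

Replacing $g$ by $r_0^{-2} g$ and $T$ by $r_0 T$ leaves $\Lambda$ and both sides of \eqref{true}
unchanged, so we assume from now on that $r_0=1$. We write
$$
E := T_pM, \qquad f := \exp_p, \qquad B_r := B_T(0,r).
$$
The space $E$ carries the norm $|\cdot|$ and the Lebesgue measure of $g_T$, and $\|\cdot\|$ is the
operator norm. For $x \in B_1$, let $P_x : E \to T_{f(x)}M$ be the parallel transport along
$t \mapsto f(tx)$. Then $T_x = P_x T$, and $P_x$ preserves $g$ and carries $g_T$ to $g_{T_x}$.

Let $X,X'$ be future-oriented time-like unit vectors at one point, with $-g(X,X') = \cosh \beta$ and
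$\beta \geq 0$. The boost taking $X$ to $X'$ is $g_X$-symmetric and has eigenvalues $e^{\pm\beta}$ and $1$.
Hence
\be
\label{norms}
|\xi|_{X'} \leq e^\beta \, |\xi|_X \leq -2 \, g(X,X') \, |\xi|_X
\ee
for every vector $\xi$ at that point. In particular,
\be
\label{boost}
\| P_y^{-1} P_x \| \leq -2 \, g(T_x,T_y) \qquad \text{whenever } f(x) = f(y).
\ee

\subsection*{Exponential map}

We express the differential of $f$, the connection, and the curvature in the frame $P$. For $x \in B_1$ and
$v,w \in E$, define endomorphisms of $E$ by
$$
\theta_x := P_x^{-1} df_x, \qquad
\omega_x(v) := P_x^{-1} \, \nabla_s P_{x+sv} \big|_{s=0}, \qquad
R_x(v,w) := P_x^{-1} \, \Riem_g(P_x v, P_x w) \, P_x.
$$
Here $\nabla_s$ is the covariant derivative along $s \mapsto f(x+sv)$.
By \eqref{hyp} we have $\|R_x(v,w)\| \leq |v| \, |w|$.

\begin{lemma}[Estimates in the radial frame]
\label{gauge}
For all $x \in B_1$ and $v \in E$,
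$$
\|\theta_x - I\| \leq \frac{|x|^2}{5}, \qquad
\|\theta_x^{-1} - I\| \leq \frac{|x|^2}{4}, \qquad
\|\omega_x(v)\| \leq |x| \, |v|.
$$
In particular, $f$ is a local diffeomorphism on $B_1$.
\end{lemma}

\begin{proof}
Consider the geodesic variation $(t,s) \mapsto f(t(x+sv))$. In the frame $P$, its Jacobi field at $s=0$ is
$J(t) = t \, \theta_{tx} v$, with $J(0)=0$ and $J'(0)=v$. The Jacobi equation reads as the first identity
below. The second one follows by commuting $\nabla_t$ and $\nabla_s$ on $P$ and using $\nabla_t P=0$:
$$
J'' = R_{tx}(x,J) \, x, \qquad \frac{d}{dt} \, \omega_{tx}(tv) = R_{tx}(x,J).
$$
Let $\mu := \sup_{0<t \leq 1} |J(t)|/t$. Two integrations give $|J(t) - tv| \leq \mu \, |x|^2 t^3/6$.
Hence $\mu \leq 6|v|/5$, and $t=1$ gives the first estimate. The second estimate follows from the Neumann
series. Finally, $\|\omega_x(v)\| \leq \int_0^1 |x| \, \mu t \, dt \leq |x| \, |v|$.
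\end{proof}

Since $P_x$ preserves volume, the Jacobian of $f$ is $|\det \theta_x| \leq (6/5)^{n+1}$. The change of
variables formula therefore gives
\be
\label{area}
\int_M \# \big( f^{-1}(q) \cap B_1 \big) \, dV_g(q) = \int_{B_1} |\det \theta_x| \, dx \leq C(n).
\ee


\section{Spacetimes with large volume and small injectivity radius}
\label{examples}

We write the Minkowski metric on $\R^{n+1}$ as $g = -2 \, du \, dv + |d\zeta|^2$, with
$\zeta \in \R^{n-1}$, and we take $T = (\del_u + \del_v)/\sqrt{2}$ at the origin. Then
$g_T = du^2 + dv^2 + |d\zeta|^2$. Let $\sigma$ be an isometry which preserves the time orientation and
generates a free, properly discontinuous action. The quotient $M$ is flat, complete, and time-oriented.
If $p$ is the image of the origin, then $\exp_p$ is the quotient map and \eqref{hyp} holds for every $r_0$.

\begin{proof}[Proof of Proposition~\ref{counter}]
{\sl Step 1. A flat example in every dimension.} Consider the isometry
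$$
\sigma(u,v,\zeta) := \Big( \lambda v, \, \frac{u+2}{\lambda}, \, \zeta \Big).
$$
It preserves the time orientation. It increases the function $u + \lambda v$ by $2$, so the action is free
and properly discontinuous. Since $\sigma(0) = (0,2/\lambda,0)$, the injectivity radius is at most
$2/\lambda$. On the other hand,
$$
\sigma^2(u,v,\zeta) = (u+2, \, v + 2/\lambda, \, \zeta),
$$
so two distinct points of the open ball $B_1$ never differ by an even power of $\sigma$. Thus $\exp_p$ is at
most two-to-one on $B_1$, and for $r \leq 1$ the volume of $\Bcal_T(p,r)$ is at least half that of $B_r$.
This proves \eqref{bad}.

In this example $\Lambda \leq -g(T, d\sigma \, T) = (\lambda + \lambda^{-1})/2 \leq \lambda$.
Hence \eqref{true} is false with any exponent smaller than $1$ in place of $n+4$.

\medskip

\noindent{\sl Step 2. The null-brane.} Let $n \geq 3$ and write $\zeta = (y,z,w)$ with $w \in \R^{n-3}$.
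The maps
$$
Q_s(u,v,y) := \big( u, \ v + sy + s^2 u/2, \ y + su \big)
$$
form a one-parameter group preserving $-2 \, du \, dv + dy^2$. We now take
$$
\sigma(u,v,y,z,w) := \big( Q_4(u,v,y), \, z + 1/\lambda, \, w \big).
$$
The action is free and properly discontinuous because of the variable $z$, and the injectivity radius is at
most $1/\lambda$. The power $\sigma^k$ preserves $u$ and changes $y$ by $4ku$. Therefore $\exp_p$ is
injective on $B_r \cap \{ |u| > r/2 \}$, and \eqref{bad} holds again.

\medskip

\noindent{\sl Step 3. A globally hyperbolic example.} We modify the null-brane away from $\Bcal_T(p,1)$.
Define new coordinates by $(u,v,y) = Q_{4\lambda z}(u,\bar v,\bar y)$. Then $\sigma$ only translates $z$, so
that $M = \R^3 \times S^1 \times \R^{n-3}$, and
$$
g = -2 \, du \, (d\bar v + \chi \bar y \, dz) + (d\bar y + \chi u \, dz)^2 + dz^2 + |dw|^2,
\qquad \chi = 4\lambda.
$$
Replace the constant $\chi$ by a smooth, compactly supported function of $(u,\bar v,\bar y)$ which equals
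$4\lambda$ near the compact set $\exp_p(\overline{B_1})$. The new metric is Lorentzian and is time-oriented
by $\del_u + \del_{\bar v}$. It has the same exponential map on $B_1$ and is unchanged on $\Bcal_T(p,1)$.
It still satisfies \eqref{bad}, since the injectivity radius is still at most $1/\lambda$.

Let $K$ be a bound for $|\chi \bar y|$ and $|\chi u|$. Along a future-oriented causal curve, $\dot u$ and
$\alpha := \dot{\bar v} + \chi \bar y \, \dot z$ are non-negative, and
$$
(\dot{\bar y} + \chi u \, \dot z)^2 + \dot z^2 + |\dot w|^2 \leq 2 \, \dot u \, \alpha.
$$
Hence $\dot{\bar v} \geq \alpha - K \sqrt{2 \dot u \alpha} \geq \alpha/2 - K^2 \dot u$. The function
$\tau := \bar v + (K^2+1) u$ thus satisfies $\dot \tau \geq \dot u + \alpha/2$. It follows that a fixed
multiple of $\dot \tau$ bounds the speed of the curve in the complete product metric of
$\R^3 \times S^1 \times \R^{n-3}$. So $\tau$ increases from $-\infty$ to $+\infty$ along every inextendible
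causal curve, and its level sets are Cauchy hypersurfaces.
\end{proof}

The null-brane also locates the gap in \cite{CL}. Step~4 in \cite[Section~7]{CL} claims that, for a small
$c=c(n)$, every point of $\Bcal_T(p,c)$ has at least as many preimages in $B_1$ as $p$ has in $B_c$.
In our example $p$ has at least $c\lambda$ preimages in $B_c$, while a point with $u = c/2$ has at most
$1 + 1/c$ preimages in $B_1$. The underlying problem is that two lifts of the same curve may have very
different $g_T$-lengths.


\section{Deck maps}
\label{deck}

A {\sl deck map} is a continuous map $\phi : B_r \to B_1$, with $r \leq 1$, such that $f \circ \phi = f$.
Since $f$ is a local diffeomorphism, the set where two deck maps agree is open and closed. This gives the
{\sl uniqueness property:} two deck maps on $B_r$ that agree at one point are equal. In particular, a deck
map with a fixed point is the identity.

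\begin{lemma}[Deck maps are almost affine]
\label{affine}
Let $L \geq 1$ and $\rho := 1/(25 L^2)$. Suppose that $a,b \in B_\rho$ satisfy $f(a) = f(b)$ and that
$A := P_b^{-1} P_a$ has norm at most $L$. Then there is a deck map $\phi : B_\rho \to B_1$ with
$\phi(a) = b$ such that $\phi - A$ is $\frac15$-Lipschitz. In particular, $\phi$ is $2L$-Lipschitz.
\end{lemma}

\begin{proof}
Given $z \in B_\rho$, let $x(t) := a + t(z-a)$. Let $y(t)$ be the lift defined by $f(y) = f(x)$ and
$y(0) = b$, which exists for small $t$, and set $H := P_y^{-1} P_x$. Differentiating $f(y) = f(x)$ and,
covariantly, $P_y H = P_x$, we find
\be
\label{ode}
\dot y = \theta_y^{-1} H \, \theta_x \, \dot x, \qquad
\dot H = H \, \omega_x(\dot x) - \omega_y(\dot y) \, H, \qquad (y,H)(0) = (b,A).
\ee
We have $|x| \leq \rho$ and $|\dot x| \leq 2\rho$. As long as $t \leq 1$ and $\|H\| \leq 2L$,
Lemma~\ref{gauge} gives successively
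$$
|\dot y| \leq 6 L \rho, \qquad |y| \leq 7 L \rho \leq \tfrac{7}{25}, \qquad
\|\dot H\| \leq 2L \, (2 \rho^2 + 42 L^2 \rho^2) \leq 88 L^3 \rho^2.
$$
Since $L^3 \rho^2 \leq 1/625$, the norm of $H$ never reaches $2L$, and $y$ stays in a compact subset of
$B_1$. The lift therefore exists, with these bounds, on all of $[0,1]$.

Set $\phi(z) := y(1)$. This is a deck map with $\phi(a) = b$, and it is smooth because the solution of
\eqref{ode} depends smoothly on $z$. Differentiating $f \circ \phi = f$ gives
$d\phi_z = \theta_{\phi(z)}^{-1} H(1) \, \theta_z$. By Lemma~\ref{gauge} again,
$$
\| d\phi_z - H(1) \| \leq 2L \Big( \frac{(7L\rho)^2}{4} \cdot \frac65 + \frac{\rho^2}{5} \Big)
\leq 30 L^3 \rho^2.
$$
Hence $\| d\phi_z - A \| \leq 118 L^3 \rho^2 < 1/5$ on the convex set $B_\rho$.
\end{proof}

The next lemma takes the place of all convexity arguments. It concerns only the normed space $E$.

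\begin{lemma}[Fixed points of periodic maps]
\label{fixed}
Let $\phi$ be a map from a subset of $E$ into $E$ whose iterates $\phi, \ldots, \phi^k$ are defined on
$B_\delta$, with $\phi^k = \id$ there. Suppose that on $B_\delta$ each of these iterates is the sum of a
linear map and a $\frac15$-Lipschitz map. Set
$$
D(x) := \max_{1 \leq j \leq k} |\phi^j(x) - x|, \qquad W(x) := |x| + 2 D(x).
$$
If $W(a) < \delta$ for some $a \in B_\delta$, then $\phi$ has a fixed point in $B_\delta$.
\end{lemma}

\begin{proof}
The function $W$ is continuous and $W(x) \geq |x|$, so it attains its minimum over $B_\delta$ at a point
$x$, with $W(x) < \delta$. The points $x_j := \phi^j(x)$, $1 \leq j \leq k$, and their mean $\bar x$ lie
within distance $D(x)$ of $x$, hence in $B_\delta$. Write $\phi^i = A_i + e_i$, with $A_i$ linear and $e_i$
$\frac15$-Lipschitz. Since $\phi^i$ permutes the $x_j$,
$$
\phi^i(\bar x) - \bar x
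= \phi^i(\bar x) - \frac1k \sum_{j=1}^k \phi^i(x_j)
= \frac1k \sum_{j=1}^k \big( e_i(\bar x) - e_i(x_j) \big).
$$
As $|\bar x - x_j| \leq 2 D(x)$, this gives $D(\bar x) \leq \frac25 D(x)$. Therefore
$$
W(\bar x) \leq |x| + D(x) + \tfrac45 D(x) = W(x) - \tfrac15 D(x),
$$
and the minimality of $W(x)$ forces $D(x) = 0$.
\end{proof}


\section{Derivation of the injectivity radius estimate}
\label{main}

\begin{proof}[Proof of Theorem~\ref{theo}]
Recall that $r_0=1$, and set
$$
L := 2\Lambda, \qquad \rho := \frac{1}{25 L^2}, \qquad \delta := \frac{\rho}{5L} < \frac{1}{225},
\qquad V := \vol_g\big( f(B_{1/225}) \big).
$$
By \eqref{boost}, Lemma~\ref{affine} applies, with this value of $L$, to any two points of $B_\delta$ having
the same image. It suffices to prove that every $\ell > \Inj_g(M,p,T)$ satisfies
\be
\label{goal}
V \leq C(n) \, \Lambda^{n+4} \, \ell.
\ee
Let $N$ be the integer part of $\delta/(10 L \ell)$, so that
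\be
\label{N}
10 N L \ell \leq \delta, \qquad N+1 > \frac{1}{20000 \, \Lambda^4 \, \ell}.
\ee
If $N=0$, then \eqref{goal} follows from \eqref{N} and the bound $V \leq C(n)$ given by \eqref{area}.
So assume that $N \geq 1$. The local diffeomorphism $f$ is not injective on $B_\ell \subset B_\delta$, and we
choose distinct points $a,b \in B_\ell$ with $f(a) = f(b)$. Let $\phi : B_\rho \to B_1$ be the deck map with
$\phi(a) = b$.

\medskip

\noindent{\sl Step 1. Iterating the deck map.} We claim that, for $0 \leq j \leq N$, the iterate $\phi^j$ is
defined on $B_\delta$ and has the following properties:
\begin{itemize}
\item[(i)] the point $a_j := \phi^j(a)$ satisfies $|a_j - a| \leq 4 j L \ell$, and so lies in $B_\delta$
by \eqref{N};
\item[(ii)] $\phi^j$ is $2L$-Lipschitz and differs from a linear map by a $\frac15$-Lipschitz map;
\item[(iii)] $\phi^j(B_\delta) \subset B_\rho$.
\end{itemize}
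This is clear for $j=0$. If it holds for some $j<N$, then $\phi^{j+1} = \phi \circ \phi^j$ is a deck map on
$B_\delta$, and
$$
|a_{j+1} - a_j| = |\phi^j(b) - \phi^j(a)| \leq 4 L \ell,
$$
which gives (i). By uniqueness, $\phi^{j+1}$ is the restriction of the map that Lemma~\ref{affine} associates
with the pair $(a,a_{j+1})$, which gives (ii). Finally, $|\phi^{j+1}| < \delta + 4 L \delta \leq \rho$ on
$B_\delta$, which is (iii).

\medskip

\noindent{\sl Step 2. The points $a_0, \ldots, a_N$ are distinct.} Suppose that $a_i = a_{i+k}$ with
$k \geq 1$ and $i+k \leq N$. The deck map $\phi^k$ fixes $a_i$, so it is the identity on $B_\delta$.
By (i) and \eqref{N}, in the notation of Lemma~\ref{fixed},
$$
W(a) \leq \ell + 8 N L \ell < \delta.
$$
By (ii) and that lemma, $\phi$ has a fixed point. Thus $\phi$ is the identity, which contradicts
$\phi(a) = b \neq a$.

\medskip

\noindent{\sl Step 3. Selecting points with comparable observers.} Write $P_a^{-1} T_{a_j} = \tau_j T + w_j$
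with $w_j$ orthogonal to $T$. Then $|w_j| < \tau_j \leq \Lambda$. A ball of radius $\Lambda$ in $\R^n$ is
covered by at most $C(n) \Lambda^n$ sets of diameter $1$. Hence there is a set $S \subset \{0, \ldots, N\}$
with
$$
\# S \geq \frac{N+1}{C(n) \, \Lambda^n}, \qquad |w_i - w_j| \leq 1 \quad (i,j \in S).
$$
For $i,j \in S$ we have
$$
-2 - 2 \, g(T_{a_i},T_{a_j}) = g(T_{a_i} - T_{a_j}, T_{a_i} - T_{a_j}) \leq |w_i - w_j|^2 \leq 1,
$$
and so $\| P_{a_j}^{-1} P_{a_i} \| \leq 3$ by \eqref{boost}.

\medskip

\noindent{\sl Step 4. Counting sheets.} Fix $i \in S$. Lemma~\ref{affine}, now with $3$ in place of $L$,
provides for each $j \in S$ a deck map on $B_{1/225}$ sending $a_i$ to $a_j$. By Step~2 and uniqueness, no
two of these maps agree at any point. Every point of $f(B_{1/225})$ thus has at least $\# S$ preimages in
$B_1$, and \eqref{area} gives $\# S \cdot V \leq C(n)$. Together with \eqref{N} and the lower bound on
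$\# S$, this proves \eqref{goal}.
\end{proof}


\section{Final remarks}
\label{final}

\subsection*{Manifolds with a reference vector field}

The factor $\Lambda$ is harmless when the observer belongs to a slowly varying family of observers.

\begin{corollary}[The estimate with a purely dimensional constant]
In addition to \eqref{hyp}, suppose that $T$ extends to a future-oriented time-like unit vector field $X$ on
$\Bcal_T(p,r_0)$ with $|\nabla X|_X \leq 1/r_0$. Then $\Lambda \leq 16$, and \eqref{claim} holds with a
constant depending only on $n$.
\end{corollary}

\begin{proof}
Let $r_0=1$ and $|x| \leq 1/225$. Along $\gamma(t) = f(tx)$, the function $h(t) := -g(X,T_{tx})$ satisfies
$h(0) = 1$ and, by \eqref{norms},
$$
|\dot h| \leq |\nabla X|_X \, |\dot \gamma|_X \, |T_{tx}|_X \leq 4 \, |x| \, h^2.
$$
Hence $h \leq 2$ on $[0,1]$, and $|T_x|_X \leq 4$. For $x,y$ as in \eqref{Lambda} we obtain
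$-g(T_x,T_y) \leq |T_x|_X \, |T_y|_X \leq 16$, and Theorem~\ref{theo} applies.
\end{proof}

Any other bound on $\nabla X$ reduces to this one by decreasing $r_0$. Such a bound is available for the unit
normal of a space-like foliation with bounded Lie derivative $\mathcal L_X g$, as considered in
\cite[Section~3]{CL}.

\subsection*{Pseudo-Riemannian manifolds}

Let $(M,g)$ have dimension $m$ and arbitrary signature. Let $T$ now denote a maximal negative definite
subspace of $T_pM$, and define $g_T$ by reversing the sign of $g$ on $T$. The subspaces $T_x := P_x T$, the
balls, and assumption \eqref{hyp} make sense as before. The estimate stated in this setting in
\cite[Corollary~9.2]{CL} assumes a bound on $\nabla \Riem_g$ as well, and it is also contradicted by our flat
examples. Its corrected form needs no derivative of the curvature.

\begin{corollary}[Injectivity radius in arbitrary signature]
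Assume \eqref{hyp}, and let $\Lambda'$ be the maximum of $\| P_y^{-1} P_x \|$ over the pairs $x,y$ in
\eqref{Lambda}. Then
$$
\frac{\Inj_g(M,p,T)}{r_0} \geq \frac{c(m)}{(\Lambda')^{2m^2+4}} \,
\frac{\vol_g\big(\Bcal_T(p,r_0/225)\big)}{r_0^m}.
$$
\end{corollary}

\begin{proof}
Lemmas~\ref{gauge}, \ref{affine}, and~\ref{fixed} do not involve the signature. We repeat
Section~\ref{main} with $L := 2\Lambda'$, changing only Step~3. The maps $A_j := P_{a_j}^{-1} P_a$ lie in the
ball of radius $\Lambda'$ in the space of endomorphisms of $E$. This ball is covered by at most
$C(m) (\Lambda')^{2m^2}$ sets of diameter $1/\Lambda'$. If $A_i$ and $A_j$ lie in the same set, then
$$
\| P_{a_j}^{-1} P_{a_i} \| = \| A_j A_i^{-1} \| \leq 1 + \| A_j - A_i \| \, \| A_i^{-1} \| \leq 2,
$$
which is all that Step~4 requires.
\end{proof}

For a Riemannian metric $\Lambda' = 1$, and Step~3 can be omitted. We then obtain the local estimate of
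Cheeger, Gromov, and Taylor, with a dimensional constant, without using the convexity of balls.


\begin{thebibliography}{99}

\bibitem{BK} \textsc{P. Buser and H. Karcher,}
{\sl Gromov's almost flat manifolds,} Ast\'erisque 81, Soc. Math. France, 1981.

\bibitem{Caristi} \textsc{J. Caristi,}
Fixed point theorems for mappings satisfying inwardness conditions,
Trans. Amer. Math. Soc. 215 (1976), 241--251.

\bibitem{CGT} \textsc{J. Cheeger, M. Gromov, and M. Taylor,}
Finite propagation speed, kernel estimates for functions of the Laplace operator, and the geometry of
complete Riemannian manifolds, J. Differential Geom. 17 (1982), 15--53.

\bibitem{CL} \textsc{B.-L. Chen and P.G. LeFloch,}
Injectivity radius of Lorentzian manifolds, Comm. Math. Phys. 278 (2008), 679--713.
Statement and section numbers refer to arXiv:math/0612860.

\bibitem{FS} \textsc{J. Figueroa-O'Farrill and J. Sim\'on,}
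Generalised supersymmetric fluxbranes, J. High Energy Phys. 12 (2001), 011.

\bibitem{Gromov} \textsc{M. Gromov,}
{\sl Structures m\'etriques pour les vari\'et\'es riemanniennes,}
edited by J. Lafontaine and P. Pansu, CEDIC, Paris, 1981.

\bibitem{GK} \textsc{K. Grove and H. Karcher,}
How to conjugate $C^1$-close group actions, Math. Z. 132 (1973), 11--20.

\bibitem{LeFloch} \textsc{P.G. LeFloch,}
Injectivity radius and optimal regularity of Lorentzian manifolds with bounded curvature,
S\'emin. Th\'eor. Spectr. G\'eom. 26 (2007--2008), 77--90.

\bibitem{Minerbe} \textsc{V. Minerbe,}
On some asymptotically flat manifolds with non maximal volume growth, arXiv:0709.1084.

\bibitem{Simon} \textsc{J. Sim\'on,}
The geometry of null rotation identifications, arXiv:hep-th/0203201.

\bibitem{Uhlenbeck} \textsc{K. Uhlenbeck,}
Removable singularities in Yang--Mills fields, Comm. Math. Phys. 83 (1982), 11--29.

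\end{thebibliography}

\end{document}
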